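\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\tv}{\widetilde v}
\newcommand{\tW}{\widetilde W}
\newcommand{\bl}{\bar\lambda}
\newcommand{\nz}[1]{\|#1\|_{\mathcal A^0}}
\newcommand{\no}[1]{\|#1\|_{\mathcal A^1}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Critical mass and large rolls for the PKS--NS system]{Critical mass and large rolls for the 3D Patlak--Keller--Segel--Navier--Stokes system near Couette flow}
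\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wang, Wang and Wei proved that a strong Couette flow $(Ay,0,0)$ prevents blow-up in the 3D Patlak--Keller--Segel--Navier--Stokes system if the mass satisfies $M<16\pi^2$ and the rolls (the $x$-averages of the transverse velocity) are small. They also found blow-up for every $M>16\pi^2$. We settle the critical case: global existence, with exponential convergence of the density to a constant, holds on the whole range $M\le16\pi^2$. We also replace the smallness of the rolls by the inviscid spectral stability of the streak that they generate. This condition holds for rolls below an absolute constant in the Wiener algebra, for rolls near any parallel flow, and for arbitrary rolls if the streamwise period is short. The main new estimate shows that, for arbitrary $H^2$ data, the non-zero modes become of size $e^{-\delta A}$ within a time independent of $A$. The critical mass is treated by a virial estimate that excludes concentration on $\T^2$.
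\end{abstract}
\maketitle

{\small{\bf Keywords:} blow-up suppression; Patlak--Keller--Segel--Navier--Stokes system; critical mass; Couette flow; streaks}

\section{Introduction}

The parabolic-elliptic Patlak--Keller--Segel (PKS) system
\[
\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n,
\]
models cells attracted by a chemical that they produce. In the plane the critical mass is $8\pi$, and solutions with exactly this mass can concentrate in infinite time \cite{BCM}. In three dimensions no bound on the mass prevents blow-up.

An ambient flow can change this. Kiselev--Xu \cite{KX} suppressed blow-up by mixing, and Bedrossian--He \cite{BH} showed that a strong shear flow effectively removes one dimension. For the system coupled with the Navier--Stokes (NS) equations, Zeng--Zhang--Zi \cite{ZZZ} treated the 2D Couette flow. Cui--Wang--Wang \cite{CWW} treated the 3D Couette flow in $\T\times\R\times\T$ for small velocity and mass below $\frac{24}5\pi^2$.

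We work in the setting of Cui--Wang--Wang--Wei \cite{CWWW}, without rescaling time. With total velocity $Aye_1+u$, the PKS--NS system reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+Ay\partial_xn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n-\bar n,\\
&\partial_tu+Ay\partial_xu+Au_2e_1+u\cdot\nabla u+\nabla P=\Delta u+ne_1,\qquad \nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
All unknowns are $2\pi$-periodic in the Kelvin coordinates $(x-Aty,y,z)$, and $\T=\R/2\pi\Z$. A bar denotes the spatial mean, $f_0$ is the average of $f$ in $x$, and $f_{\neq}=f-f_0$. The mass is $M=\int_{\T^3}n_{\rm in}$.

Theorem 1.1 of \cite{CWWW} gives a global solution with bounded density for $H^2$ data and large $A$, provided that
\begin{equation}\label{old}
M<16\pi^2,\qquad \|(u_{2,\rm in})_0\|_{H^2}+\|(u_{3,\rm in})_0\|_{H^1}\le\epsilon .
\end{equation}
Here $\epsilon$ depends on $\|n_{\rm in}\|_{H^2}$ and on the gap $16\pi^2-M$. Theorem 1.2 of \cite{CWWW} gives, for all $A>0$ and $M>16\pi^2$, smooth data with $u_{\rm in}=0$ that blow up. This leaves open the critical mass and the case of large rolls.

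Define the \emph{rolls} $v_{\rm in}$ as the mean-free part of $((u_{2,\rm in})_0,(u_{3,\rm in})_0)$. Let $v=(v_2,v_3)$ and $W$ solve, on $\T^2$,
\begin{equation}\label{streak}
\left\{\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla\varpi=\Delta v,\quad\nabla\cdot v=0,&&v(0)=v_{\rm in},\\
&\partial_tW+v\cdot\nabla W-\Delta W=-v_2,&&W(0)=0 .
\end{aligned}\right.
\end{equation}
This system is globally well posed and involves neither $A$ nor $n$. The lift-up effect turns the Couette profile $Ay$ into the \emph{streak} $AV$, where $V=y+W$. The inviscid stability of a streak is governed by the generalized Rayleigh equation (see Hall--Horseman \cite{HH})
\begin{equation}\label{ray}
(V-\zeta)(\Delta-k^2)p=2\nabla V\cdot\nabla p,\qquad 0\ne p\in H^2(\R\times\T),\quad k\in\Z\setminus\{0\}.
\end{equation}
Let $\gamma_k(W)$ be the supremum of $\im\zeta$ over the non-real $\zeta$ for which \eqref{ray} has a solution, and $\gamma_k(W)=0$ if there are none. The streak is \emph{spectrally stable} if $\gamma_k(W)=0$ for all $k$.

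\begin{theorem}\label{main}
For every $K\ge1$ there are positive constants $T,\gamma_*,\delta,C,A_1$, depending only on $K$, with the following property. Let $n_{\rm in}\ge0$, $\nabla\cdot u_{\rm in}=0$ and $\|n_{\rm in}\|_{H^2}+\|u_{\rm in}\|_{H^2}\le K$. Let the data be $2\pi/d$-periodic in $x$ for an integer $d\ge1$ (no restriction if $d=1$). Assume that
\[
M\le16\pi^2
\]
and
\begin{equation}\label{H}
\int_0^T\Gamma(t)\,dt\le\gamma_*,\qquad\text{where }\ \Gamma(t)=\sup_{k\in d\Z\setminus\{0\}}\gamma_k(W(t)).
\end{equation}
Then for $A\ge A_1$ the solution of \eqref{sys} is global, and for all $t\ge0$
\begin{gather*}
\|n-\bar n\|_{L^\infty}\le Ce^{-t/6},\qquad \|u-\bar u\|_{L^\infty}\le C\big(At+\sqrt{\log A}\big)e^{-t/6},\\
\|(n_{\neq},u_{\neq})\|_{L^\infty}\le C\sqrt{\log A}\,\exp\big(-\delta A\min(t,1)^{3/2}-t/6\big).
\end{gather*}
\end{theorem}

In particular, the conclusion holds whenever $M\le 16\pi^2$ and the streak is spectrally stable at all times. The next result verifies \eqref{H} directly from the data.

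\begin{theorem}\label{cases}
Condition \eqref{H} holds in each of the following cases.
\begin{itemize}
\item[(i)] $\sum_{j\in\Z^2}|\widehat v_{\rm in}(j)|\le\epsilon_0$, where $\epsilon_0>0$ is an absolute constant.
\item[(ii)] $\|v_{\rm in}-v_\parallel\|_{L^2}\le\epsilon(K,v_\parallel)$, where $v_\parallel=h(\alpha y+\beta z)(\beta,-\alpha)$ is any parallel flow, of any size, with $(\alpha,\beta)\in\Z^2\setminus\{0\}$ and $h\in H^2(\T)$ of mean zero.
\item[(iii)] $d\ge d_0(K)$, with no condition on the rolls.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \cite{CWWW}]
Since $j_3\widehat v_3=-j_2\widehat v_2$ and $\sum_{j\ne0}|j|^{-2}(1+j_3^2)^{-1}<\infty$, we have $\sum|\widehat v_{\rm in}|\le C(\|v_{2,\rm in}\|_{H^2}+\|v_{3,\rm in}\|_{H^1})$. So case (i) already contains the data in \eqref{old}, with a constant that depends neither on $n_{\rm in}$ nor on the mass. The blow-up examples of \cite{CWWW} satisfy (i). Hence $M\le16\pi^2$ is the exact range of masses in Theorem \ref{main}.
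\end{remark}

\begin{remark}[The critical mass]
The mass of $n_0$ is $M/2\pi$, so the endpoint corresponds to mass $8\pi$ on $\T^2$. On $\R^2$, Wang--Wei--Zhang \cite{WWZ} proved global existence at mass $8\pi$ for any divergence-free drift, with a bound that grows in time. In a disk, radial solutions of mass $8\pi$ stay bounded \cite{MLL}, whereas grow-up is generic at the non-radial critical mass $4\pi$ \cite{CS}. We need a bound on $\T^2$ that is uniform in time and allows a drift. This is Proposition \ref{P2}.
\end{remark}

\begin{remark}[What remains open]
One would like to drop \eqref{H} for $d=1$. We do not achieve this, nor do we prove that \eqref{H} is necessary. An unstable streak can amplify perturbations by a factor exponential in $A$, which may offset the initial decay. Beyond that point the question is, already for $n=0$, a large-data regularity problem for the 3D Navier--Stokes equations.
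\end{remark}

\noindent\textbf{Notations.} We expand $f=\sum\widehat f\,e^{i\xi\cdot(x,y,z)}$, where $\xi=(k,\eta,\ell)$, $\eta=m-Akt$ and $(k,m,\ell)\in\Z^3$. Time derivatives of Fourier coefficients are taken at fixed $(k,m,\ell)$. Frequencies with $k=0$ are written $j=(j_2,j_3)$. Every non-zero frequency has $|\xi|\ge1$, and $\sum_{\xi\neq0}|\xi|^{-4}\le C$ uniformly in time, so the Poincar\'e and Sobolev inequalities used below are uniform. We write $\|\cdot\|$ for the $L^2$ norm, and $(-\Delta)^{-1}$ acts on the mean-free part. Constants never depend on $A$ or $t$. They may depend on $K$ unless called absolute. Solutions are the local strong $H^2$ solutions. These are smooth for $t>0$ and continue as long as they stay bounded.

\section{Key ideas and proof of the main theorem}

\subsection{Main difficulties and proof strategy}\

\noindent\textbf{$\bullet$ Exponential decay of the non-zero modes.}
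The usual enhanced dissipation estimate gives the factor $e^{-\delta A^{2/3}t}$, which cannot compensate any growth rate proportional to $A$. We propagate analyticity in a frame that is sheared more slowly than the fluid. For arbitrary data this produces a radius of analyticity in $x$ of order $A$ at a fixed time $t_0$.

\noindent\textbf{$\bullet$ Large streaks.}
After time $t_0$ we can afford a loss $e^{\delta A|k|}$ in the mode $k$. So only the exponential growth rate of the linearized equation matters. This replaces the quasilinear estimates of Wei--Zhang \cite{WZ} used in \cite{CWWW}, and it allows critical points of $V$ and neutral modes.

\noindent\textbf{$\bullet$ The critical mass.}
At mass $8\pi$ the free energy fails to control the entropy only if all the mass gathers at one point. On the torus the background term $\bar n$ pushes such a concentration apart. We capture this effect with a virial weight that has a logarithmic cut-off.

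\subsection{Decomposition of the zero mode}
The means $\bar u_2,\bar u_3$ are constant and $\frac d{dt}\bar u_1=\bar n-A\bar u_2$. Translate the coordinates by $(\int_0^t(\bar u_1+A\bar u_2s)ds,\ \bar u_2t,\ \bar u_3t)$ and subtract $\bar u$. This replaces $ne_1$ by $(n-\bar n)e_1$ in \eqref{sys} and gives $\bar u=0$, which we assume from now on. Write
\[
n_0=N,\qquad u_0=A\tW e_1+u',\qquad u'=(U,\tv),
\]
where $\tW(0)=0$ and
\begin{equation}\label{zero}
\left\{\begin{aligned}
&\partial_tN+\tv\cdot\nabla N-\Delta N+\nabla\cdot(N\nabla(-\Delta)^{-1}N)=R_N,\\
&\partial_tU+\tv\cdot\nabla U-\Delta U=N-\bar n+R_1,\\
&\partial_t\tv+\tv\cdot\nabla\tv+\nabla P_0-\Delta\tv=(R_2,R_3),\qquad\nabla\cdot\tv=0,\\
&\partial_t\tW+\tv\cdot\nabla\tW-\Delta\tW=-\tv_2 .
\end{aligned}\right.
\end{equation}
Here $R=(R_N,R_1,R_2,R_3)=-\big(\nabla\cdot(n_{\neq}u_{\neq}+n_{\neq}\nabla c_{\neq}),\ u_{\neq}\cdot\nabla u_{\neq}\big)_0$. The functions $U,\tv,\tW$ have mean zero. The first proposition needs no assumption on the mass or on the rolls.

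\begin{proposition}\label{P1}
There are $t_0,a_0>0$, depending only on $K$, such that for $A$ large in terms of $K$ the solution exists on $[0,t_0]$ and satisfies there
\[
\|n\|_{L^\infty}\le C,\quad\|u_0\|_{L^\infty}\le C(1+At),\quad \|(n_{\neq},u_{\neq})\|_{L^\infty}\le C\sqrt{\log A}\,e^{-At^{3/2}/8}.
\]
Moreover, $\int_0^{t_0}\|R\|dt\le CA^{-1/4}$, $\|(N,U,\tv,\tW)(t_0)\|_{H^s}\le C_s$ for every $s$, and
\begin{equation}\label{small}
\|e^{a_0A|\partial_x|}(n_{\neq},u_{\neq})(t_0)\|_{H^2}\le e^{-a_0A/3}.
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
Let $N$ solve
\[
\partial_tN+v\cdot\nabla N=\Delta N-\nabla\cdot(N\nabla c),\qquad-\Delta c=N-\bar N
\]
on $\T^2$, with $\nabla\cdot v=0$, $N(0)\ge0$ and $\int N(0)\le8\pi$. Suppose that $\|N(0)\|_{H^s}\le K_s$ and $\|v(t)\|_{H^s}\le K_se^{-t/2}$ for all $s$ and $t$. Then $N$ is global and bounded in every $H^s$, and $\|N(t)-\bar N\|\le Ce^{-t/3}$. The bounds depend only on the constants $K_s$.
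\end{proposition}

For $t\ge t_0$ we let $(N,U,\tv,\tW)$ denote the continuation of these functions by \eqref{zero} \emph{with $R=0$}. Then $(N,A\tW e_1+u')$ is an exact $x$-independent solution of the system. The 2D Navier--Stokes flow $\tv$ is bounded in every $H^s$ and decays like $e^{-t}$ in $L^2$. So Proposition \ref{P2} applies to $N$ when $M\le16\pi^2$. Linear parabolic estimates for $U,\tW$ and interpolation then give
\begin{equation}\label{ref}
\|(N-\bar n,U,\tv,\tW)(t)\|_{H^5}\le Ce^{-t/4},\qquad t\ge t_0.
\end{equation}
The pair $(\tv,\tW)$ solves \eqref{streak} up to the force $R\mathbf 1_{t\le t_0}$. Also, $v$ is bounded in $L^1_tW^{1,\infty}$ and $W$ in $L^\infty_tH^3$. The $L^2$ estimate for the difference and interpolation yield, for each fixed $T$ and uniformly in the data,
\begin{equation}\label{close}
\sup_{t_0\le t\le T}\|\tW(t)-W(t)\|_{C^1}\to0\quad\text{as }A\to\infty .
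\end{equation}

With $\widetilde V=y+\tW$, the linearization around this solution is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&(\partial_t+A\widetilde V\partial_x+u'\cdot\nabla-\Delta)f=-w\cdot\nabla N-\nabla\cdot\big(f\nabla(-\Delta)^{-1}N+N\nabla(-\Delta)^{-1}f\big),\\
&(\partial_t+A\widetilde V\partial_x+u'\cdot\nabla-\Delta)w+A(w\cdot\nabla\widetilde V)e_1+\nabla P=fe_1-w\cdot\nabla u',
\end{aligned}\right.
\end{equation}
with $\nabla\cdot w=0$. Let $S_k(t,s)$ be its solution operator on mean-free functions of streamwise frequency $k$.

\begin{proposition}\label{P3}
There is $C_*=C_*(K)$ with the following property. Given $T>t_0$ and $\sigma>0$, put $\kappa(t)=\Gamma(t)+4\sigma$ for $t\le T$ and $\kappa(t)=C_*e^{-t/8}$ for $t>T$. If $A$ is large in terms of $K,T,\sigma$, then for $k\in d\Z$ and $t\ge s\ge t_0$
\[
\|S_k(t,s)\|_{L^2\to L^2}\le C(K,T,\sigma)\,A\exp\Big(A|k|\int_s^t\kappa-\frac{t-s}5\Big).
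\]
\end{proposition}

\subsection{Bootstrap argument}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $T>t_0$ with $8C_*e^{-T/8}\le a_0/3$, and put $\sigma=a_0/(12T)$ and $\gamma_*=a_0/3$. By \eqref{H},
\[
a(t):=A\Big(a_0-\int_{t_0}^t\kappa\Big)\ge0\qquad\text{for all }t\ge t_0.
\]
The difference $\bw=(f,w)=(n-N,\,u-A\tW e_1-u')$ has mean zero and is $2\pi/d$-periodic in $x$. It equals $(n_{\neq},u_{\neq})$ at $t_0$ and solves \eqref{lin} with the additional force
\[
\mathcal N=-\big(w\cdot\nabla f+\nabla\cdot(f\nabla(-\Delta)^{-1}f),\ w\cdot\nabla w\big).
\]
Write $\bw_a=e^{a(t)|\partial_x|}\bw$, and similarly for $\mathcal N$. The weight is submultiplicative, is nonincreasing in time, and commutes with the coefficients of \eqref{lin}. So the local $H^2$ theory applies to $\bw_a$, and $\|\mathcal N_a\|_{H^1}\le C\|\Delta\bw_a\|^2$.

Let $X(t)=\sup_{t_0\le s\le t}e^{s/6}\|\Delta\bw_a(s)\|$. Duhamel's formula, Proposition \ref{P3} and \eqref{small} give
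\[
\|\bw_a(t)\|\le CAe^{-t/6}\big(e^{-a_0A/3}+X(t)^2\big).
\]
In the $H^2$ energy estimate, the commutator $[\Delta,A\widetilde V\partial_x]$ and the other linear terms contribute at most $CA\|\Delta\bw_a\|^2$, by \eqref{ref}. This is bounded by $\frac12\|\nabla\Delta\bw_a\|^2+CA^3\|\bw_a\|^2$. Hence
\[
\tfrac d{dt}\|\Delta\bw_a\|^2+\|\Delta\bw_a\|^2\le CA^3\|\bw_a\|^2+C\|\Delta\bw_a\|^4 .
\]
Together these estimates give $X\le CA^{5/2}(e^{-a_0A/3}+X^2)$. By continuity, $X\le e^{-a_0A/4}$ for large $A$, so the solution is global. The stated bounds follow from Proposition \ref{P1} for $t\le t_0$, and from \eqref{ref} and the bound on $X$ for $t\ge t_0$.
\end{proof}

\section{A priori estimates}

We build a Lyapunov function for one Fourier mode of the linearized Couette flow. It combines the classical conservation of $\Delta u_2$ with an arctangent weight of the kind used in \cite{BGM}. For $k\ne0$ and $0<\mu\le2$, set
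\begin{gather*}
\rho=\sqrt{k^2+\ell^2},\qquad\be=\frac{(-k\eta,\rho^2,-\ell\eta)}{\rho|\xi|},\qquad\theta=\pi+\arctan\frac{\eta\operatorname{sgn}k}\rho,\\
\Lambda=\frac{2\theta|\xi|}{|k|+\mu|\xi|},\qquad\langle\widehat F\rangle=|\widehat F|+\Lambda|\widehat F\cdot\be| .
\end{gather*}
The vectors $\be$ and $(\ell,0,-k)/\rho$ form an orthonormal basis of $\xi^\perp$. We have
\begin{equation}\label{Lam}
\Lambda\le10\min\big(|\xi|/|k|,\ 1/\mu\big),\qquad \Lambda^{-1}\le|k|/|\xi|+\mu,\qquad|e_1\cdot\be|\le|k|/\rho .
\end{equation}
Consequently, for vectors $\widehat F$ and scalars $\widehat f$,
\begin{equation}\label{loss}
\langle\widehat F\rangle\le12\mu^{-1}|\widehat F|,\qquad\langle k\widehat F\rangle\le11|\xi||\widehat F|,\qquad\langle\ell\widehat fe_1\rangle\le11|\xi||\widehat f| .
\end{equation}

\begin{lemma}\label{LZ}
Let $\dot\eta=-Ak$, let $\nu(t)$ be real, and let $\mu=\mu(t)$ be Lipschitz. Suppose that
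\[
\partial_t\widehat u+\nu\widehat u+A\widehat u_2e_1+i\xi\widehat P=\widehat F,\qquad\xi\cdot\widehat u=0 .
\]
Then $Z=\langle\widehat u\rangle$ satisfies
\[
\dot Z+\nu Z+A|\widehat u_2|\le\big(2\mu A+(\dot\mu)_-/\mu\big)Z+\langle\widehat F\rangle .
\]
\end{lemma}
\begin{proof}
Clearly $\partial_t|\widehat u|+\nu|\widehat u|\le A|\widehat u_2|+|\widehat F|$. Differentiating the constraint gives $i|\xi|^2\widehat P=\xi\cdot\widehat F-2Ak\widehat u_2$, and therefore $(\partial_t+\nu)(|\xi|^2\widehat u_2)=\rho|\xi|\,\widehat F\cdot\be$. So $g=|\xi|^2|\widehat u_2|/\rho=|\xi||\widehat u\cdot\be|$ satisfies $\dot g+\nu g\le|\xi||\widehat F\cdot\be|$.

Write $Z=|\widehat u|+\chi g$, where $\chi=2\theta/D$ and $D=|k|+\mu|\xi|$. We have $\dot\theta=-A|k|\rho/|\xi|^2$ and $-\dot D/D\le\mu A+(\dot\mu)_-/\mu$. Also, $\mu A\chi\ge\frac{2A\rho}{|\xi|^2}\frac{\mu|\xi|}D$. Hence
\[
\dot\chi\le-\frac{2A\rho}{|\xi|^2}\frac{|k|}D+\Big(\mu A+\frac{(\dot\mu)_-}\mu\Big)\chi\le-\frac{2A\rho}{|\xi|^2}+\Big(2\mu A+\frac{(\dot\mu)_-}\mu\Big)\chi .
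\]
Since $\rho g/|\xi|^2=|\widehat u_2|$, the claim follows.
\end{proof}

\begin{lemma}\label{LS}
Let $\nabla\cdot u=0$, let $W(y,z)$ be complex valued, and let $F=W\partial_xu+(u\cdot\nabla W)e_1$. With $Z=\langle\widehat u\rangle$ and an absolute constant $C$,
\[
\langle\widehat F(\xi)\rangle\le C\sum_j|\widehat W(j)|\Big[\Big(\frac{|k|}\mu+|j|\Big)Z(\xi-j)+\frac{|j|}\mu|\widehat u_2(\xi-j)|\Big].
\]
\end{lemma}
\begin{proof}
The terms $W\partial_xu$ and $u_2\partial_yW\,e_1$ are covered by the first bound in \eqref{loss}. By \eqref{Lam}, the term $u_3\partial_zW\,e_1$ contributes at most
\[
\sum_j\Big(1+\frac{10|k|}{\mu\rho}\Big)|j_3||\widehat W(j)||\widehat u_3(\xi')|,\qquad\xi'=\xi-j .
\]
This has the required form when $|j_3|\le2\rho$. Otherwise $|\xi'|\ge\rho'\ge|j_3|/2$, where $\rho'=\rho(\xi')$. Expanding $\widehat u(\xi')$ in the orthonormal basis and using \eqref{Lam}, we get
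\[
|\widehat u_3(\xi')|\le\Big(\frac{|k|}{\rho'}+\frac1{\Lambda(\xi')}\Big)Z(\xi')\le\Big(\frac{4|k|}{|j_3|}+\mu\Big)Z(\xi').
\]
Since $|k|\le\rho$, this finishes the proof.
\end{proof}

\section{Estimates for the non-zero modes: Proof of Proposition \ref{P1}}

We use a radius of analyticity that grows in time, in the spirit of Foias--Temam \cite{FT}. The constants $b\ge1$, $B\ge1$, $t_0\le b^{-2}$ and $A$ are chosen in this order. \emph{In Steps 1--3 below, $C$ is absolute} and other dependences are shown by subscripts. Put
\begin{gather*}
t_1=BA^{-2/3},\qquad\bl=b\sqrt{\max(t,t_1)},\qquad\lambda=b^2t/\bl,\qquad\mu=\bl/32,\\
\Phi(t,\xi)=\lambda\big(|\eta+\tfrac14Atk|+|\ell|+\tfrac18At|k|\big),\qquad\|f\|_{\mathcal A^s}=\sum|\xi|^se^\Phi|\widehat f|\quad(s=0,1).
\end{gather*}
We may assume $t_1<t_0$, so that $A^{-1/3}\le\bl\le1$. Since $\Phi$ is subadditive in $\xi$,
\[
\nz{fg}\le\nz f\nz g,\qquad\no{fg}\le\no f\nz g+\nz f\no g .
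\]
We argue on Galerkin truncations in $(k,m,\ell)$, for which all sums are finite. The estimates are uniform in the truncation and pass to the limit. In this section $\bw=(n_{\neq},u_{\neq})$ and $\bz=(N,U,\tv)$.

\smallskip\noindent\textbf{Step 1. The energy functional.}
We have $0\le\dot\lambda\le\lambda/t$ and $\frac d{dt}(\eta+\frac14Atk)=-\frac34Ak$. If $\eta+\frac14Atk$ has the sign of $k$, then
\[
\dot\Phi\le\tfrac\lambda t(|\eta|+|\ell|)+\big(\tfrac38+\tfrac18-\tfrac34\big)\lambda A|k| .
\]
Otherwise there is an additional term $\frac32\lambda A|k|$. In that case $At|k|\le4|\eta|$, so this term is at most $6\frac\lambda t|\eta|$. In both cases
\begin{equation}\label{Phi}
\dot\Phi\le8\tfrac\lambda t|\xi|-\tfrac14\lambda A|k|\le\tfrac12|\xi|^2+32b^4\bl^{-2}-\tfrac14\lambda A|k| .
\end{equation}
The bounded weight $\mathfrak m=\exp\arctan\big(\eta\operatorname{sgn}k/(A|k|)^{1/3}\big)$ satisfies $\dot{\mathfrak m}/\mathfrak m\le\frac14\eta^2-\frac14(A|k|)^{2/3}$. With $Y=\langle\widehat u\rangle+|\widehat n|$, define
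\[
\cZ=\sum_{k\ne0}\mathfrak me^\Phi Y,\qquad
\cD=\sum_{k\ne0}e^\Phi\Big[\big(|\xi|^2+(A|k|)^{2/3}+\lambda A|k|+\bl A\big)Y+A|\widehat u_2|\Big].
\]
For $t\ge t_1$ we have $\lambda=\bl$, and $32b^4\bl^{-2}+2\mu A\le\frac18\lambda A$ if $B^{3/2}\ge512b$. So Lemma \ref{LZ} with $\nu=|\xi|^2$ and \eqref{Phi} give, with an absolute $\delta_0>0$,
\begin{equation}\label{en}
\dot\cZ+\delta_0\cD\le C_{b,B}A^{2/3}\mathbf 1_{t\le t_1}\cZ+C\sum_{k\ne0}e^\Phi\big(\langle\widehat F\rangle+|\widehat G|\big).
\end{equation}
The forces in the equations for $u_{\neq}$ and $n_{\neq}$ are the non-zero modes of
\begin{align*}
F&=-A\big(\tW\partial_xu_{\neq}+(u_{\neq}\cdot\nabla\tW)e_1\big)-\big[u'\cdot\nabla u_{\neq}+u_{\neq}\cdot\nabla u'-n_{\neq}e_1\big]-u_{\neq}\cdot\nabla u_{\neq},\\
G&=-A\tW\partial_xn_{\neq}-\nabla\cdot\big[u'n_{\neq}+u_{\neq}N+n_{\neq}\nabla c_0+N\nabla c_{\neq}\big]-\nabla\cdot(n_{\neq}u_{\neq}+n_{\neq}\nabla c_{\neq}).
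\end{align*}
The Cauchy--Schwarz inequality and $A^{1/2}|k|\le k^2+(A|k|)^{2/3}$ give
\begin{equation}\label{int}
\begin{gathered}
A^{1/3}\no\bw+A^{1/2}\big(\nz{\partial_x\bw}+\no{u_{2,\neq}}\big)\le C\cD,\\
\no\bw^2+A\nz{u_{2,\neq}}^2+\bl A\cZ^2\le C\cZ\cD .
\end{gathered}
\end{equation}
At $t=0$ we have $\Phi=0$. By \eqref{Lam},
\[
\sum_{k\ne0}\Lambda^2|\xi|^{-4}\le C\sum_{k\ne0}\min\big(k^{-2}|\xi|^{-2},A^{2/3}|\xi|^{-4}\big)\le C\log A .
\]
Hence $\cZ(0)\le CK\sqrt{\log A}$. We make the bootstrap assumption
\begin{equation}\label{boot}
\sup_{s\le t}\cZ(s)+\int_0^t\cD\le\log A .
\end{equation}

\smallskip\noindent\textbf{Step 2. The zero modes.}
By \eqref{int} and \eqref{boot}, for large $A$,
\[
\int_0^t\nz R\le C\int_0^t\nz\bw\no\bw\le A^{-1/4}.
\]
Since $\lambda(t)-\lambda(s)\le2b\sqrt{t-s}$,
\begin{equation}\label{heat}
e^{\Phi(t,j)-(t-s)|j|^2}\le C_b\,e^{\Phi(s,j)-(t-s)|j|^2/2}.
\end{equation}
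Let $\|\bz\|_*=\sup_t\nz\bz+(\int\no\bz^2dt)^{1/2}$. The quadratic terms in the equations for $\bz$ are bounded in $\mathcal A^0$ by $C\nz\bz\no\bz$. So \eqref{heat} and Minkowski's inequality give
\[
\|e^{t\Delta}\bz(0)\|_*\le C_bK,\qquad\|\bz-e^{t\Delta}\bz(0)\|_*\le C_b\big(\sqrt{t_0}\|\bz\|_*^2+t_0\|\bz\|_*+A^{-1/4}\big).
\]
For small $t_0$, continuity yields
\begin{equation}\label{zb}
\|\bz\|_*\le K_1:=C_bK,\qquad\nz{\tv-e^{t\Delta}v_{\rm in}}\le\varepsilon:=C_{b,K}\big(\sqrt{t_0}+A^{-1/4}\big).
\end{equation}

Next, $\sum|j|^{1/2}|\widehat v_{\rm in}(j)|\le CK$. Moreover, $e^{\Phi-t|j|^2}\le1+C_bt^{1/4}|j|^{1/2}$ and $|j|e^{\Phi-t|j|^2}\le C_bt^{-1/4}|j|^{1/2}$. Thus $W_L=-te^{t\Delta}v_{2,\rm in}$ satisfies
\[
\nz{W_L}\le CKt(1+C_bt^{1/4}),\qquad\no{W_L}\le C_bKt^{3/4}.
\]
Duhamel's formula, \eqref{heat} and \eqref{zb} give
\[
\nz{\tW-W_L}+\sqrt t\,\no{\tW-W_L}\le C_bt\Big(\varepsilon+K_1\sup_{s\le t}\no{\tW(s)}\Big).
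\]
Therefore, if $t_0$ is small and $A$ is large in terms of $b$ and $K$,
\begin{equation}\label{Wb}
\nz\tW\le CKt=CKb^{-2}\lambda\bl,\qquad\no\tW\le\sqrt t\le\bl/b .
\end{equation}
It is essential that the constant in \eqref{Wb} does not depend on $b$.

\smallskip\noindent\textbf{Step 3. The forces.}
By Lemma \ref{LS} and \eqref{Wb}, the terms of $F$ and $G$ that contain $\tW$ contribute to \eqref{en} at most
\[
CA\Big(\bl^{-1}\nz\tW\sum_{k\ne0}e^\Phi|k|Y+\no\tW\cZ+\bl^{-1}\no\tW\nz{u_{2,\neq}}\Big)\le C\Big(\frac K{b^2}+\frac1b\Big)\cD .
\]
We fix $b=b(K)$ so that this is at most $\delta_0\cD/8$.

By \eqref{loss}, \eqref{int}, \eqref{zb} and $\bl^3A\ge1$, the terms in square brackets contribute at most
\[
C\bl^{-1}\big((1+K_1)\no\bw+\no\bz\cZ\big)\le\frac{\delta_0}8\cD+C\big((1+K_1)^2\bl^{-2}+\no\bz^2\big)\cZ .
\]
For $t\ge t_1$ we have $\bl^{-2}\cZ\le C(\bl^3A)^{-1}\cD\le CB^{-3/2}\cD$. We fix $B$ so large that the term with $\bl^{-2}$ is at most $\delta_0\cD/8$ for $t\geq t_1$. For $t\le t_1$ this term is of the same form as the first term on the right of \eqref{en}.

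For the quadratic term we drop the subscript $\neq$ and use $\nabla\cdot u=0$ to write
\[
u\cdot\nabla u=\partial_x(u_1u)+\partial_z(u_3u_1)e_1+\big[\partial_y(u_2u)+\partial_z(u_3u_2)e_2-2u_3(\partial_xu_1+\partial_yu_2)e_3\big].
\]
We apply the last two bounds of \eqref{loss} to the first two terms, and the first bound to the bracket. Together with the quadratic part of $G$, the contribution is at most
\[
C\nz\bw\no\bw+CA^{1/3}\big(\no{u_2}\nz u+\nz{u_2}\no u+\nz u\nz{\partial_xu}\big).
\]
By \eqref{int} this is at most $CA^{-1/6}\cZ\cD$, and by \eqref{boot} it is at most $\delta_0\cD/8$ for large $A$.

\smallskip\noindent\textbf{Step 4. Conclusion.}
From now on constants depend on $K$. We have shown that
\[
\dot\cZ+\tfrac12\delta_0\cD\le C\big(A^{2/3}\mathbf 1_{t\le t_1}+\no\bz^2\big)\cZ .
\]
The coefficient on the right has bounded integral. Hence $\sup\cZ+\int\cD\le C\sqrt{\log A}$, which improves \eqref{boot}. So all the estimates hold on $[0,t_0]$, and the solution exists there.

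The bounds on $u_0$, $R$ and $(N,U,\tv,\tW)(t_0)$ follow from Step 2. The $L^\infty$ bound on $\bw$ follows from $\Phi\ge\frac18\lambda At$ for $k\ne0$, since $\lambda\ge\sqrt t$ for $t\ge t_1$ and $At_1^{3/2}\le C$. The maximum principle gives $\frac d{dt}\max n\le(\max n)^2$, so $n\le C$ on $[0,t_0]$ if $t_0$ is small.

Finally, put $a_0=\lambda(t_0)t_0/16$. At time $t_0$ we have $\Phi\ge2a_0A|k|$ and $|\xi|\le C\Phi$. Thus $|\xi|^2e^{a_0A|k|}\le Ce^{3\Phi/4}\le Ce^{\Phi-a_0A/2}$ for $k\ne0$, which gives \eqref{small}.\qed

\section{Estimates for the zero mode of the density: Proof of Proposition \ref{P2}}

In this section $x,x'$ are points of $\T^2$, $|x|$ is the distance to $0$, and $m=\int N$. We may assume $m>0$, so that $N>0$ for $t>0$. Localized virial identities are a standard way to prove blow-up, as in \cite[Section 9]{CWWW}. Here we use one to prove a lower bound.

\smallskip\noindent\textbf{Step 1. The virial weight.}
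Near $0$, the Green function of $-\Delta$ is $G=-\frac1{2\pi}\log|x|+H$, where $H$ is smooth and $\Delta H=1/(4\pi^2)$. By the symmetries of the square,
\[
\Theta(x):=2x\cdot\nabla H(x)=\frac{|x|^2}{4\pi^2}+O(|x|^4).
\]
Fix $r_1\le1$ such that $8\pi\Theta\ge|x|^2/2$ on $B_{r_1}$. Put $r_0=r_1e^{-20/r_1^2}$ and
\[
s(r)=\frac{r^2}{20}\log_+\frac r{r_0},\qquad\chi=(1-s)_+^2,\qquad\psi(x)=\int_0^{|x|}2r\chi(r)\,dr .
\]
Then $\psi\in C^{1,1}(\T^2)$ equals $|x|^2$ on $B_{r_0}$ and is constant outside $B_{r_1}$. Also $C^{-1}|x|^2\le\psi\le\min(|x|^2,1)$. We claim that
\begin{equation}\label{Lpsi}
L\psi:=\Delta\psi+4+8\pi\nabla\psi\cdot\nabla G\ge\psi/5 .
\end{equation}
Outside $B_{r_1}$ we have $L\psi=4$. Inside, with $r=|x|$ and $rs'\le2s+r^2/20$,
\[
L\psi=4(1-\chi)+2r\chi'+8\pi\chi\Theta\ge4s^2-\frac{r^2}5+\frac{(1-s)^2r^2}2\ge\Big(\frac49-\frac15\Big)r^2 .
\]
This proves \eqref{Lpsi}.

\smallskip\noindent\textbf{Step 2. The mass does not concentrate.}
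Assume that $4\pi\le m\le8\pi$, and let
\[
J(t)=\min_{a\in\T^2}\int\psi(x-a)N(t,x)\,dx .
\]
This function is locally Lipschitz. At a point of differentiability, $J'$ is the time derivative of the integral at any minimizer $a$. We translate so that $a=0$. Then $\int N\nabla\psi=0$, and
\[
J'=\int(\Delta\psi+v\cdot\nabla\psi)N+\frac12\iint\mathsf K(x,x')N(x)N(x')-\frac{m^2}{2\pi},
\]
where
\[
\mathsf K(x,x')=(\nabla\psi(x)-\nabla\psi(x'))\cdot\nabla G(x-x')+\frac1\pi .
\]
The kernel $\mathsf K$ is bounded and symmetric, and it equals $\Theta(x-x')$ on $B_{r_0}\times B_{r_0}$. In particular $|\mathsf K(x,0)|\le C\psi(x)$. The remainder
\[
\mathsf E(x,x')=\mathsf K(x,x')-\mathsf K(x,0)-\mathsf K(x',0)+\frac1{8\pi^2}\nabla\psi(x)\cdot\nabla\psi(x')
\]
vanishes when $x=0$ or $x'=0$, and it satisfies
\[
|\mathsf E|\le C|x||x'|(|x|+|x'|).
\]
Indeed, on $B_{r_0}\times B_{r_0}$ the quadratic terms cancel and $\nabla_x\nabla_{x'}\mathsf E=O(|x-x'|^2)$. If $|x|\le r_0/2$ and $|x'|\ge r_0$, then $\mathsf E$ is uniformly Lipschitz in $x$, and symmetrically. In the remaining region $|x|,|x'|\ge r_0/2$ and $\mathsf E$ is bounded.

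It follows that $\iint|\mathsf E|NN\le CJ^{3/2}$. Using $\int N\nabla\psi=0$, we get
\[
\frac12\iint\mathsf KNN\ge m\int\mathsf K(x,0)N-CJ^{3/2},\qquad\Big|\int Nv\cdot\nabla\psi\Big|\le C\|\nabla v\|_{L^\infty}J .
\]
Since $\Delta\psi+8\pi\mathsf K(x,0)=L\psi+4$, \eqref{Lpsi} yields
\[
J'\ge\frac J5+(8\pi-m)\Big(\frac m{2\pi}-CJ\Big)-CJ^{3/2}-C\|\nabla v\|_{L^\infty}J .
\]
So $J'\ge-C\|\nabla v\|_{L^\infty}J$ whenever $J$ is below an absolute constant. Now $J(0)$ is bounded below in terms of $\|N(0)\|_{L^\infty}$, and $\nabla v\in L^1_tL^\infty$. Hence $J(t)\ge j_0>0$ on the whole interval of existence.

Take $r\le r_0$ with $8\pi r^2\le j_0/2$. Since $\psi\le1$, the mass outside any ball of radius $r$ is at least $\epsilon=j_0/2$. Thus
\begin{equation}\label{loc}
\int_{B_r(a)}N(t)\le8\pi-\epsilon\qquad\text{for all }a\text{ and }t.
\end{equation}
For $m\le4\pi$ this inequality is trivial.

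\smallskip\noindent\textbf{Step 3. Uniform bounds.}
As in \cite{BH,CWWW}, we use the free energy $\mathcal F=\int N\log N-\frac12\int Nc$. With $D=\int N|\nabla(\log N-c)|^2$,
\begin{equation}\label{free}
\dot{\mathcal F}=-D+\int Nv\cdot\nabla(\log N-c)\le-\tfrac12D+\tfrac m2\|v\|_{L^\infty}^2 .
\end{equation}
So $\mathcal F\le C$. For $0<p<2$, Young's inequality gives
\[
pN(x')\log\frac1{|x-x'|}\le N(x')\log_+N(x')+|x-x'|^{-p}.
\]
Multiply by $N(x)$, integrate over $|x-x'|<r$ and use \eqref{loc}. The result is
\[
\frac12\int Nc\le\frac1{4\pi}\iint_{|x-x'|<r}N(x)N(x')\log\frac1{|x-x'|}+C\le\frac{8\pi-\epsilon}{4\pi p}\int N\log_+N+C_p .
\]
Taking $p$ close to $2$, we conclude that $\int N\log_+N\le C$ and $\mathcal F\ge-C$.

Next, $\frac d{dt}\|N\|^2+2\|\nabla N\|^2\le\|N\|_{L^3}^3$. The Gagliardo--Nirenberg inequality for $(N-Q)_+$ and the entropy bound give
\[
\|N\|_{L^3}^3\le\frac C{\log Q}\|N\|_{H^1}^2+C_Q .
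\]
For large $Q$ we obtain $\|N\|\le C$. Then $\nabla c$ is bounded in every $L^p$ with $p<\infty$. Parabolic regularity on unit time intervals shows that $N$ is global and uniformly bounded in every $H^s$.

\smallskip\noindent\textbf{Step 4. Convergence.}
We use the theorem of Lin--Lucia \cite{LL}: on a square flat torus and for $0<m\le8\pi$, the only solutions of
\[
-\Delta c=m\Big(\frac{e^c}{\int e^c}-\frac1{|\T^2|}\Big)
\]
are constants. Consider nonnegative densities that obey the bounds of Step 3, have mass at most $8\pi$, and have $D\to0$. Since $\int|\nabla N-N\nabla c|\le\sqrt{mD}$, every limit satisfies $N=me^c/\int e^c$ and is therefore constant.

By \eqref{free}, $\int_0^\infty D\,dt\le C$. So for every $\epsilon'>0$, the function $f=N-\bar N$ satisfies $\|f\|\le\epsilon'$ at some time bounded in terms of $\epsilon'$ and the $K_s$. Moreover,
\[
\tfrac12\tfrac d{dt}\|f\|^2+\|\nabla f\|^2=\bar N\|f\|^2+\tfrac12\int f^3\le\big(\bar N+C\|f\|\big)\|\nabla f\|^2 .
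\]
Since $\bar N\le2/\pi<2/3$, choosing $\epsilon'$ small gives $\|f(t)\|\le Ce^{-t/3}$.\qed

\section{Estimates near the streak: Proof of Proposition \ref{P3}}

\subsection{The inviscid operator}
Fix $k\ne0$ and a real $W\in C^2(\T^2)$, and let $V=y+W$. Write $\nabla_k=(ik,\partial_y,\partial_z)$ and $\Delta_k=\nabla_k\cdot\nabla_k$. On $L^2(\R\times\T)^3$, the linearized Euler operator around $Ve_1$ is
\[
\mathcal L_Ww=-ikVw-qe_1+2ik\nabla_k\Delta_k^{-1}q,\qquad q=w\cdot\nabla V .
\]
It is a bounded perturbation of a skew-adjoint operator, so it generates a group $E(\tau)$. Up to the factor $\partial_yV$, the quantity $q$ is the good unknown of \cite{WZ}.

\begin{lemma}\label{LR}
The non-real values of $\zeta$ for which \eqref{ray} is solvable are isolated. The number $\gamma_k(W)$ is continuous in $W$ for the $C^1$ norm, and $\gamma_k(W)\le\|\nabla V\|_{L^\infty}/|k|$. For every $\sigma>0$ and $\tau\geq0$,
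\[
\|E(\tau)\|\le C(k,W,\sigma)\,e^{|k|(\gamma_k(W)+\sigma)\tau}.
\]
\end{lemma}
\begin{proof}
By complex conjugation we may take $k>0$. Let $\mathcal B=2\nabla V\cdot\nabla\Delta_k^{-1}$, so that $\|\mathcal B\|\le\|\nabla V\|_{L^\infty}/k$. With $q=\Delta_kp$, equation \eqref{ray} reads $(V-\mathcal B)q=\zeta q$. This gives the bound on $\gamma_k$.

For non-real $\zeta$ the operator $(V-\zeta)^{-1}\mathcal B$ is compact, because $|V|\to\infty$ as $|y|\to\infty$. By the analytic Fredholm theorem, the non-real spectrum of $V-\mathcal B$ consists of isolated eigenvalues of finite multiplicity. These persist under small bounded perturbations, so $\gamma_k$ is lower semicontinuous.

Translation by $2\pi$ in $y$ conjugates $V-\mathcal B$ to $V-\mathcal B+2\pi$. Hence the resolvent is bounded on the whole half-plane $\im\zeta\ge\gamma_k+\sigma$. By a Neumann series, $\gamma_k$ is upper semicontinuous.

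The Gearhart--Pr\"uss theorem \cite{Pr} states that a $C_0$-semigroup on a Hilbert space is $O(e^{\omega\tau})$ if the resolvent of its generator exists and is bounded on $\operatorname{Re}z\ge\omega$. Thus $\|e^{-ik\tau(V-\mathcal B)}\|\le Ce^{k(\gamma_k+\sigma)\tau}$. If $\partial_\tau w=\mathcal L_Ww$, then $\partial_\tau q=-ik(V-\mathcal B)q$ and $\|w(\tau)\|\le\|w(0)\|+C\int_0^\tau\|q\|$. The last claim follows.
\end{proof}

\subsection{The viscous system}
Let $(f,w)$ solve \eqref{lin} with streamwise frequency $k$. Since $\bar n\le2/\pi<2/3$ and $|\xi|\ge1$, the energy estimate and \eqref{ref} give
\begin{equation}\label{fe}
\tfrac d{dt}\|f\|\le\big(-\tfrac13+Ce^{-t/4}\big)\|f\|+Ce^{-t/4}\|(w_2,w_3)\| .
\end{equation}

\smallskip\noindent\textbf{Step 1. The mode $k=0$.}
Here $w_\perp=(w_2,w_3)$ solves the 2D Navier--Stokes equations linearized at $\tv$. So
\[
\tfrac d{dt}\|w_\perp\|\le(-1+Ce^{-t/4})\|w_\perp\|,\qquad\tfrac d{dt}\|w_1\|\le-\|w_1\|+CA\|w_\perp\|+\|f\| .
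\]
With \eqref{fe}, this gives $\|S_0(t,s)\|\le CAe^{-(t-s)/3}$.

\smallskip\noindent\textbf{Step 2. Large times, $k\ne0$.}
Apply Lemma \ref{LZ} to $w$ with $\mu=e^{-t/8}+(32A)^{-1}$. Then $2\mu A+(\dot\mu)_-/\mu\le2Ae^{-t/8}+\frac3{16}$. All terms of \eqref{lin} other than the Couette terms form a force $F$. By \eqref{ref},
\[
\mu^{-1}\|F\|\le CA|k|e^{-t/8}\|w\|+Ce^{-t/8}\|\nabla w\|+\mu^{-1}\|f\| .
\]
Multiply the inequality of Lemma \ref{LZ} by $Z$, sum over frequencies and use \eqref{loss}. Absorbing the gradient term by a quarter of the dissipation, we find
\[
\tfrac d{dt}\|Z\|_{\ell^2}\le\big(CA|k|e^{-t/8}-\tfrac12\big)\|Z\|_{\ell^2}+C\mu^{-1}\|f\| .
\]
By \eqref{fe},
\[
\tfrac d{dt}\big(\mu^{-1}\|f\|\big)\le\big(-\tfrac5{24}+Ce^{-t/4}\big)\mu^{-1}\|f\|+Ce^{-t/8}\|Z\|_{\ell^2}.
\]
Since $\frac5{24}>\frac15$, the sum $\mathcal E=\|Z\|_{\ell^2}+C_1\mu^{-1}\|f\|$ with $C_1$ large satisfies
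\[
\dot{\mathcal E}\le\big(C_*A|k|e^{-t/8}-\tfrac15\big)\mathcal E,\qquad C_*=C_*(K).
\]
Also $C^{-1}\|(f,w)\|\le\mathcal E\le CA\|(f,w)\|$. This proves the proposition for $t\ge s\ge T$.

\smallskip\noindent\textbf{Step 3. The interval $[t_0,T]$, $k\ne0$.}
It remains to show that $\|S_k(t,s)\|\le C\exp(A|k|\int_s^t\kappa)$ on this interval. The plain energy estimate gives a growth rate at most $CA$. This suffices when $|k|>k_1:=C/\sigma$. So fix $k\in d\Z$ with $1\le|k|\le k_1$.

It is enough to estimate the solution operator of \eqref{lin} on $L^2(\R\times\T)$. Indeed, by the Bloch decomposition, that operator is the direct integral over $\vartheta\in[0,1)$ of the solution operators for data with $y$-frequencies in $\vartheta+\Z$. These depend strongly continuously on $\vartheta$, so a bound for the direct integral holds for each of them.

For $t\in[t_0,T]$, the streaks $W(t)$ lie in a ball $\mathcal K$ of $H^5(\T^2)$ that depends only on $K$ and $T$. This ball is compact in $C^1$. Fix $W_*\in\mathcal K$, let $E$ be the group of $\mathcal L_{W_*}$, and put $\omega=|k|(\gamma_k(W_*)+\sigma)$. By Lemma \ref{LR} there is $\tau_*>0$ with $\|E(\tau_*)\|\le e^{\omega\tau_*}$. Define
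\[
Q(w)=\int_0^{\tau_*}e^{-2\omega\tau}\|E(\tau)w\|^2d\tau .
\]
Since $E$ is a group, $Q(w)$ is equivalent to $\|w\|^2$. Moreover,
\[
\tfrac d{dh}Q(E(h)w)\big|_{h=0}=2\omega Q(w)+e^{-2\omega\tau_*}\|E(\tau_*)w\|^2-\|w\|^2\le2\omega Q(w).
\]
The commutators of $\mathcal L_{W_*}$ with $\partial_y$ and $\partial_z$ are bounded. By Duhamel's formula, so are those of $E(\tau)$ for $0\le\tau\le\tau_*$. Therefore, for some $\delta_1>0$,
\[
\operatorname{Re}\big(E(\tau)\Delta_kw,E(\tau)w\big)_{L^2}\le-\delta_1\|\nabla_kw\|^2+C\|w\|^2 .
\]

Now write the second equation of \eqref{lin} as $\partial_tw=A\mathcal L_{W_*}w+\Delta_kw+F$, where
\[
\|F\|\le CA\|\tW-W_*\|_{C^1}\|w\|+C\|\nabla_kw\|+\|f\| .
\]
Together with \eqref{fe}, we obtain
\[
\tfrac d{dt}\big(Q+\|f\|^2\big)\le\big(2A\omega+C_{W_*}A\|\tW-W_*\|_{C^1}+C_{W_*}\big)\big(Q+\|f\|^2\big).
\]
Choose $r=r(W_*)>0$ such that $2C_{W_*}r\le\sigma$ and $\gamma_k(W_*)\le\gamma_k(W')+\sigma$ whenever $\|W'-W_*\|_{C^1}\le r$. Suppose that $\|W(t)-W_*\|_{C^1}\le r$. By \eqref{close}, for large $A$ the coefficient above is at most
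\[
2A|k|\big(\gamma_k(W(t))+4\sigma\big)\le2A|k|\kappa(t).
\]

Cover $\mathcal K$ by finitely many of the balls with center $W_*$ and radius $r(W_*)/2$. The map $t\mapsto W(t)\in C^1$ is uniformly Lipschitz on $[t_0,T]$. So $[t_0,T]$ splits into a bounded number of intervals, on each of which a single $W_*$ can be used. Changing the norm at the endpoints costs a bounded factor. This completes the proof.\qed

\section{Stable streaks: Proof of Theorem \ref{cases}}

\begin{lemma}\label{LA}
There is an absolute constant $\epsilon_1>0$ such that a real $W$ is spectrally stable whenever
\[
\sum_je^{2\lambda|j|}|\widehat W(j)|\le\epsilon_1\lambda^2\qquad\text{for some }\lambda\in(0,1].
\]
\end{lemma}
\begin{proof}
Suppose that \eqref{ray} has a solution with $k>0$ and $\im\zeta>0$. We use the complex deformation method of Aguilar--Combes \cite{AC}. Let $W_\vartheta=W(y+\vartheta,z)$ and $V_\vartheta=y+\vartheta+W_\vartheta$. For $|\im\vartheta|\le\lambda$,
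\[
\sum|\widehat W_\vartheta|\le\epsilon_1\lambda^2,\qquad\sum|j||\widehat W_\vartheta|\le\epsilon_1\lambda .
\]
In particular $\im V_\vartheta\le0$ for $-\lambda\le\im\vartheta\le0$. So
\[
\mathcal T_\vartheta=2(V_\vartheta-\zeta)^{-1}\nabla V_\vartheta\cdot\nabla\Delta_k^{-1}
\]
is a holomorphic family of compact operators on a neighborhood of this strip. Real shifts of $\vartheta$ conjugate it unitarily, so its non-zero eigenvalues do not depend on $\vartheta$. Since $1$ is an eigenvalue of $\mathcal T_0$, there is $q\ne0$ with $\mathcal T_\vartheta q=q$ for $\vartheta=-i\lambda$. This equation shows that $q\in H^s$ for every $s$.

Put
\[
w=\frac{-qe_1+2ik\nabla_k\Delta_k^{-1}q}{ik(V_\vartheta-\zeta)} .
\]
Then $w\cdot\nabla V_\vartheta=q$ and $\nabla_k\cdot w=0$. Hence $w(\tau)=e^{-ik\zeta\tau}w$ solves
\[
\partial_\tau w+ikyw+k\lambda w+w_2e_1+\nabla_kP=-ikW_\vartheta w-(w\cdot\nabla W_\vartheta)e_1 .
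\]
Apply Lemmas \ref{LZ} and \ref{LS} with $A=1$, $\nu=k\lambda$ and $\mu=\lambda/4$. Integrating over $(\eta,\ell)\in\R\times\Z$ gives
\[
\frac d{d\tau}\int Z+k\lambda\int Z+\int|\widehat w_2|\le\frac\lambda2\int Z+C\epsilon_1\Big(k\lambda\int Z+\int|\widehat w_2|\Big).
\]
For small $\epsilon_1$, the finite positive quantity $\int Z$ is therefore nonincreasing. But it is proportional to $e^{k\tau\im\zeta}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
(i) Let $\lambda(t)=\min(\sqrt t,1)$ and $|h|_t=\sum e^{2\lambda(t)|j|}|\widehat h(j)|$. This is an algebra norm. For mean-free $h$, with absolute constants,
\[
|e^{(t-s)\Delta}h|_t\le Ce^{-(t-s)/2}|h|_s,\qquad|\nabla e^{(t-s)\Delta}h|_t\le C(t-s)^{-1/2}e^{-(t-s)/4}|h|_s .
\]
Write the nonlinear terms of \eqref{streak} in divergence form. For small $\epsilon_0$, Duhamel's formula gives first $|v(t)|_t\le C\epsilon_0$ and then $|W(t)|_t\le C\epsilon_0\min(t,1)=C\epsilon_0\lambda(t)^2$. By Lemma \ref{LA}, $\Gamma\equiv0$.

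(ii) First let $v_{\rm in}=v_\parallel$. Then $v=e^{t\Delta}v_\parallel$, and $W=-te^{t\Delta}v_{\parallel,2}$ is a function of $t$ and $\alpha y+\beta z$. If $\beta=0$, then $W=0$ and Lemma \ref{LA} applies. If $\beta\ne0$, the translation $(y,z)\mapsto(y+\beta s,z-\alpha s)$ fixes $W$ and adds $\beta s$ to $V$. A non-real eigenvalue $\zeta$ would then produce the whole line $\zeta+\R$ of eigenvalues, contrary to Lemma \ref{LR}. So $\Gamma\equiv0$.

Now let $v_{\rm in}\to v_\parallel$ in $L^2$, staying bounded in $H^2$. The streaks converge in $L^2$ and are bounded in $H^3$ on $[0,T]$, so they converge in $C^1$. By Lemma \ref{LR}, $\sup_k\gamma_k$ is continuous and locally bounded for the $C^1$ norm. Hence $\int_0^T\Gamma\to0$ by dominated convergence.

(iii) We have $\|\nabla V(t)\|_{L^\infty}\le C(K)$ on $[0,T]$. Lemma \ref{LR} gives $\int_0^T\Gamma\le C(K)T/d$, which is at most $\gamma_*$ for $d\ge d_0(K)$.
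\end{proof}

\end{document}
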